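\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{fact}[df]{Fact}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tp}[1]{{}^t{#1}}
\newcommand{\arr}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sd}{sd}
\newcommand{\GL}{\mathrm{GL}}
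\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}

\title[Modules with a prescribed annihilator in type $A$]{Irreducible $(\g,\kk)$-modules with a prescribed annihilator for simple Lie groups of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E46, 17B35}
\keywords{Primitive ideal; Harish-Chandra module; Nonlinear covering group; Robinson--Schensted correspondence; Type A}

\begin{document}
\begin{abstract}
For every primitive ideal $J$ of $U(\fsl(n,\C))$ and every noncompact real form, we classify and count the irreducible $(\g,\kk)$-modules with annihilator $J$. Representations of nonlinear covering groups are included, and no condition is imposed on the infinitesimal character, the Goldie rank or the nilpotent orbit of $J$.
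\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\g_0$ be a noncompact real form of $\g=\fsl(n,\C)$, and let $\kk$ be the complexified fixed subalgebra of a Cartan involution. By a $(\g,\kk)$-module we mean a $\g$-module on which $\kk$ acts locally finitely. The irreducible ones correspond to the irreducible admissible representations of the simply connected group with Lie algebra $\g_0$. This group is nonlinear for $\g_0=\su(p,q)$ and $\fsl(n,\R)$. For a primitive ideal $J$ of $U(\g)$, let $\Irr(J)$ be the set of isomorphism classes of irreducible $(\g,\kk)$-modules with annihilator $J$.

The part of $\Irr(J)$ coming from linear groups is well understood, through the cells of Barbasch and Vogan \cite{BV83}, the tableau algorithms of Garfinkle \cite{Gar93} and their geometric form due to Trapa \cite{Tra99}. Barbasch, Ma, Sun and Zhu \cite{BMSZ} count representations by coherent continuation. They obtain an equality for linear classical groups and the metaplectic group, and an upper bound in general.

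For the nonlinear groups, $\Irr(J)$ has been determined for special ideals. Tamori \cite[Theorems 5.1 and 5.3]{Tam21} treated the completely prime ideals attached to the minimal nilpotent orbit, as a first case of the problem for all completely prime primitive ideals. Tsai \cite{Tsa19} studied small genuine representations with infinitesimal character $\rho/2$. The most general result we know is due to Losev and Yu \cite{LY23}. They pose the problem for an arbitrary primitive ideal, and solve it for the ideals defined by quantizations of nilpotent orbits whose boundary has codimension at least four.

In this paper we determine $\Irr(J)$ in type $A$ for every $J$.

A primitive ideal $J$ gives partitions $\mu^c$ $(c\in\C/\Z)$ of total size $n$, one for each class modulo $\Z$ of coordinates of its infinitesimal character (see Fact~\ref{fact:prim}). For partitions $\mu,\nu$, put
\begin{equation}\label{eq:h}
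h(\mu,\nu):=\prod_{i\ge1}\max\bigl\{0,\ \min(\mu_i,\nu_i)-\max(\mu_{i+1},\nu_{i+1})+1\bigr\}.
\end{equation}
This is the number of partitions $\gamma$ such that $\mu/\gamma$ and $\nu/\gamma$ are horizontal strips. Let $\sd(\mu;r)$ be the number of signed diagrams of shape $\mu$ whose signs add up to $r$.

An irreducible module for $\su(p,q)$ has a \emph{type} $(a,b)\in(\C/\Z)^2$, which records its weights modulo $\Z^n$ (see Section~\ref{sec:param}). It comes from $\SU(p,q)$ exactly when $a=b$. We shall see that the type $(a,b)$ can occur in $\Irr(J)$ only if
\begin{equation}\label{eq:balance}
\begin{gathered}
\text{for every $c\notin\{a,b\}$, we have $\mu^c=\mu^{a+b-c}$,}\\
\text{and all rows of $\mu^c$ have even length when $2c=a+b$.}
\end{gathered}
\end{equation}
An irreducible module for $\fsl(n,\R)$ $(n\ge3)$ is \emph{genuine} if it does not come from $\SL(n,\R)$. We regard $\fsl(2,\R)$ as $\su(1,1)$.

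Our main results are Theorems~\ref{thm:su}, \ref{thm:H} and~\ref{thm:R}. They list the Beilinson--Bernstein parameters of all members of $\Irr(J)$. The resulting numbers are shown in Table~\ref{table:main}, where $\delta=1$ if all rows of all $\mu^c$ have even length, and $\delta=0$ otherwise.

\begin{table}[ht]
\caption{The number of modules in $\Irr(J)$. For $\su(p,q)$, condition \eqref{eq:balance} is assumed.}\label{table:main}
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\toprule
$\g_0$&modules&number\\
\midrule
$\su(p,q)$&type $(a,a)$&$\sd(\mu^a;p-q)$\\
&type $(a,b)$, $a\ne b$&$h(\tp{\mu^a},\tp{\mu^b})$ if $|\mu^a|-|\mu^b|=p-q$, else $0$\\
\midrule
$\fsl(n/2,\Ha)$&all&$1$ if all columns of all $\mu^c$ are even, else $0$\\
\midrule
$\fsl(n,\R)$&not genuine&$\frac12\bigl(3\delta+\prod_{c\in\C/\Z}h(\mu^c,\mu^c)\bigr)$\\
$(n\ge3)$&genuine&$\gcd(2,n)\prod_{c\in\C/\frac12\Z}h(\mu^c,\mu^{c+1/2})$\\
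\bottomrule
\end{tabular}
\end{table}

The second and the last row concern nonlinear groups and are, to our knowledge, new. The other rows are essentially contained in the work on linear groups quoted above. We prove them too, since the nonlinear cases use the same tools.

As an application, a nilpotent orbit is attached to the annihilator of an irreducible genuine module for $\fsl(n,\R)$ if and only if the odd parts of its Jordan type are distinct (Corollary~\ref{cor:orbits}). In Section~\ref{sec:min} we specialize to completely prime ideals, and we remove complete primeness from Tamori's count for the minimal orbit. We compute $\kk$-types only for the genuine modules attached to that orbit. Associated cycles and unitarizability are not discussed.

The proof rests on Vogan's theorem that a primitive ideal in type $A$ is determined by its generalized $\tau$-invariant \cite{Vog79}, as does the method of \cite{Gar93}. We order the infinitesimal character so that the simple integral roots are simple. The invariant can then be read off from $\mathbb P^1$-fibrations of the flag variety, for any covering group (Section~\ref{sec:param}). The computation splits into three combinatorial problems and their duals (Section~\ref{sec:RS}). Two are solved by the Steinberg-type correspondences of \cite{Tra99}. The third is solved by the Robinson--Schensted correspondence for partial permutations, which Fresse and Nishiyama \cite{FN} found in the study of double flag varieties. The duality we use is an elementary form of those of Vogan \cite{Vog82} and of Renard and Trapa \cite{RT05}.

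{\it Notation}: We put $\rho=(\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2)$. Partitions are identified with Young diagrams, and $\tp{\mu}$ is the transpose of $\mu$. A horizontal (resp.\ vertical) strip is a skew diagram with at most one box in each column (resp.\ row). A signed diagram is a Young diagram filled with signs $\pm1$ alternating along rows, up to permuting rows of equal length.

\section{Primitive ideals and standard tableaux}\label{sec:prim}
This section collects the facts on primitive ideals that we need.

We view a $\g$-module as a $\mathfrak{gl}(n,\C)$-module on which the identity matrix acts by zero. An infinitesimal character is then a vector $\lambda\in\C^n$ with $\sum_i\lambda_i=0$, up to permutation. Translation functors are formed with representations of $\GL(n,\C)$. They may change the sum of the coordinates, so in Sections~\ref{sec:prim} and~\ref{sec:param} this sum is arbitrary.

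For $c\in\C/\Z$, we call $B_c:=\{i\mid\lambda_i\in c\}$ a \emph{block}. We order the coordinates so that every block is an interval on which $\lambda$ is weakly decreasing. Put
\[
\Pi:=\{i\mid\lambda_i-\lambda_{i+1}\in\Z\},\qquad \Pi_0:=\{i\mid\lambda_i=\lambda_{i+1}\}.
\]
Fix $\lambda'\in\lambda+\Z^n$ with $\lambda'_i-\lambda'_{i+1}=1$ for all $i\in\Pi$. Thus $\lambda'$ is dominant and regular, and $\lambda'-\rho$ is constant on each block.

Let $\psi$ be the translation functor from $\lambda'$ to $\lambda$. For $i\in\Pi$, let $\psi_i$ be the translation from $\lambda'$ to the $i$-th wall, and let $\theta_i$ be $\psi_i$ followed by the translation back to $\lambda'$. The $\tau$-invariant of an irreducible module $V$ with infinitesimal character $\lambda'$ is $\tau(V):=\{i\in\Pi\mid\psi_iV=0\}$. If $\Ann V_1\subset\Ann V_2$, then $\tau(V_1)\subset\tau(V_2)$.

Let $T$ be a standard tableau whose set of entries is an interval $B$. Its descent set $\Des T$ consists of those $i$ for which $i+1$ lies in a lower row than $i$. Let $k,k+1,k+2\in B$. If exactly one of $k,k+1$ is a descent, define $d_kT$ by interchanging the first and the last of these three entries in the row reading word. Otherwise put $d_kT=T$. The map $d_k$ is an involution commuting with transposition. The recording tableau of a word with distinct letters has the same descents as the word, and a Knuth transformation in positions $k,k+1,k+2$ changes it by $d_k$ \cite{Hai92}.

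The following results are due to Duflo, Joseph, Jantzen, Vogan and Barbasch--Vogan; see \cite{Jan83}, \cite[Sections 3 and 6]{Vog79} and \cite{BV82}. Here a module is a highest weight module, or a $(\g,K)$-module as in Section~\ref{sec:param}.

\begin{fact}\label{fact:prim}
\begin{enumerate}
\item\label{f:param} Let $w\in\mathfrak S_n$ be such that $w^{-1}(i+1)<w^{-1}(i)$ for $i\in\Pi_0$. Let $J$ be the annihilator of the irreducible module with highest weight $(\lambda_{w(1)},\dots,\lambda_{w(n)})-\rho$. Let $T_c(J)$ be the insertion tableau of the subword of $w(n)\cdots w(1)$ formed by the letters in $B_c$. This defines a bijection from the primitive ideals with infinitesimal character $\lambda$ onto the families of standard tableaux on the blocks having no descent in $\Pi_0$. We write $\mu^c$ for the shape of $T_c(J)$.
\item\label{f:orbit} The associated variety of $J$ is the closure of the nilpotent orbit of Jordan type $(\sum_c\mu^c_1,\sum_c\mu^c_2,\dots)$. The columns of this partition are those of all the $\mu^c$.
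\item\label{f:trans} If $V$ is irreducible with infinitesimal character $\lambda'$, then $\tau(V)$ is the union of the sets $\Des T_c(\Ann V)$. The functor $\psi$ kills $V$ if $\tau(V)\cap\Pi_0\ne\emptyset$. It maps the remaining $V$ bijectively onto the irreducible modules with infinitesimal character $\lambda$, and $T_c(\Ann\psi V)=T_c(\Ann V)$.
\item\label{f:move} Let $V$ be an irreducible highest weight module with infinitesimal character $\lambda'$. Suppose that $\{\alpha,\beta\}=\{k,k+1\}\subset\Pi\cap B_c$, $\alpha\notin\tau(V)$ and $\beta\in\tau(V)$. Then $\theta_\alpha V$ has a composition factor $Y$ with $\beta\notin\tau(Y)$ and $T_c(\Ann Y)=d_kT_c(\Ann V)$.
\item\label{f:gentau} A standard tableau $T$ on $B$ is determined by the sets $\Des(d_{k_1}\cdots d_{k_r}T)$, indexed by all sequences $(k_1,\dots,k_r)$ with $r\ge0$.
\end{enumerate}
\end{fact}

The next lemma is also Vogan's. We include the argument to show that it applies to every covering group.

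\begin{lem}\label{lem:move}
Let $V$ be an irreducible module with infinitesimal character $\lambda'$. Suppose that $\{\alpha,\beta\}=\{k,k+1\}\subset\Pi\cap B_c$, $\alpha\notin\tau(V)$ and $\beta\in\tau(V)$. Then $\theta_\alpha V$ has exactly one composition factor $Y$ with $\beta\notin\tau(Y)$, and $T_c(\Ann Y)=d_kT_c(\Ann V)$.
\end{lem}
\begin{proof}
On Grothendieck groups we have $\psi_\alpha\theta_\alpha=2\psi_\alpha$ and $\theta_\alpha\theta_\beta\theta_\alpha-\theta_\alpha=\theta_\beta\theta_\alpha\theta_\beta-\theta_\beta$ \cite{BG80}. Let $\ell_i(M)$ be the number of composition factors of $M$ whose $\tau$-invariant does not contain $i$. Apply Fact~\ref{fact:prim}~\eqref{f:trans} to $\psi_\alpha$. The first identity shows that $\ell_\alpha(\theta_\alpha M)=2\ell_\alpha(M)$, and that every factor of $\theta_\alpha V$ other than $V$ has $\alpha$ in its $\tau$-invariant. Since $\theta_\beta V=0$, the second identity then gives $\ell_\alpha(\theta_\beta\theta_\alpha V)=1$. In particular $r:=\ell_\beta(\theta_\alpha V)\ge1$.

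Let $Y_1,\dots,Y_r$ be the factors counted by $r$. They satisfy the hypothesis with $\alpha$ and $\beta$ interchanged, so $\ell_\alpha(\theta_\beta Y_j)\ge1$. These numbers add up to $1$, hence $r=1$.

By the monotonicity of $\tau$, the ideal $\Ann Y$ is therefore the unique minimal prime over $\Ann\theta_\alpha V$ whose $\tau$-invariant omits $\beta$. The annihilator of a translate of $V$ depends only on $\Ann V$ \cite[Kapitel 5]{Jan83}. So we may replace $V$ by a highest weight module and use Fact~\ref{fact:prim}~\eqref{f:move}.
\end{proof}

\section{Parameters and wall-crossing}\label{sec:param}
In this section, we reduce the computation of annihilators to a combinatorial problem. We consider four kinds of $(\g,K)$-modules.
\begin{itemize}
\item[(U)] $\g_0=\su(p,q)$ and $K=\GL(p,\C)\times\GL(q,\C)$. An irreducible $(\g,\kk)$-module is a weight module for the diagonal matrices. There is a unique $(a,b)\in(\C/\Z)^2$, its \emph{type}, such that all its weights $\xi$ satisfy $\xi_i+\rho_i\in a$ for $i\le p$ and $\xi_i+\rho_i\in b$ for $i>p$. We fix $(a,b)$. The action of $\Lie K$ on modules of this type integrates to $K$ after we subtract a fixed character $\kappa$ of $\Lie K$.
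\item[(H)] $\g_0=\fsl(n/2,\Ha)$ and $K=\Sp(\C^n)$.
\item[(O)] $\g_0=\fsl(n,\R)$ and $K=\rO(n,\C)$.
\item[(S)] $\g_0=\fsl(n,\R)$ and $K=\Spin(n,\C)$. Only genuine modules are considered.
\end{itemize}
We put $\kappa=0$ in the last three cases.

Let $X$ be the variety of complete flags $F=(F_i)$ in $W:=(\C^n)^\vee$. In case (U), write $W=W_+\oplus W_-$ for the decomposition of dimensions $p,q$ preserved by $K$. A two-element orbit of an involution $\sigma\in\mathfrak S_n$ is called an \emph{arc}. A \emph{signed involution} is an involution with a sign $\epsilon_i=\pm1$ at each fixed point $i$. The $K$-orbits on $X$ are represented by the flags $F_i=\langle v_1,\dots,v_i\rangle$ for the following bases \cite{MO90,RS90}.
\begin{itemize}
\item In case (U), take a signed involution with $\sum\epsilon_i=p-q$. We require $v_i\in W_{\epsilon_i}$ at fixed points and $v_i\pm v_{\sigma(i)}\in W_\pm$ on arcs.
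\item In the other cases, take an involution $\sigma$, without fixed points in case (H). We require that the invariant form satisfy $(v_i,v_j)\ne0$ exactly when $j=\sigma(i)$.
\end{itemize}
Each datum gives one orbit, except that in case (S) an involution without fixed points gives two. The stabilizer of $F$ has as a Levi factor the group $R$ of elements of $K$ acting diagonally in this basis. Their eigenvalues $t_i$ on the dual basis satisfy $t_i=t_{\sigma(i)}$ in case (U), and $t_it_{\sigma(i)}=1$ otherwise.

A \emph{parameter} $x$ consists of an orbit $Q_x$ and an irreducible representation of $R$ on which $\Lie R$ acts by $\lambda'-\rho-\kappa$. In case (S) the representation must be genuine. Equivalently, $x$ is an irreducible equivariant twisted connection on an orbit. Let $\cL_x$ be its minimal extension to $X$, a module over the sheaf $\mathcal D$ of differential operators twisted by $\lambda'-\rho$. By the localization theorem \cite{BB81,BB93}, the modules $V'_x:=\Gamma(X,\cL_x)$ form a complete list, without repetition, of the irreducible $(\g,K)$-modules with infinitesimal character $\lambda'$. We put
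\[
V_x:=\psi V'_x .
\]

\begin{lem}\label{lem:param}
The parameters are as follows.
\begin{itemize}
\item[(U)] Signed involutions with $\sum\epsilon_i=p-q$ such that the positive fixed points lie in $B_a$, the negative ones lie in $B_b$, and each arc joins some $B_c$ to $B_{a+b-c}$.
\item[(H)] Involutions without fixed points that preserve each block.
\item[(O)] Signed involutions that preserve each block.
\item[(S)] There are $\gcd(2,n)$ parameters over $\sigma$ if each arc of $\sigma$ joins some $B_c$ to $B_{c+1/2}$, and none otherwise.
\end{itemize}
\end{lem}
\begin{proof}
Let $\sigma$ have $m$ arcs and $f$ fixed points. In cases (U) and (H) the group $R$ is a torus, and the conditions say that $\lambda'-\rho-\kappa$ is integral on it. In case (O) we have $R=(\C^\times)^m\times\{\pm1\}^f$. Integrality means $\lambda_i-\lambda_{\sigma(i)}\in\Z$, and the signs record a character of $\{\pm1\}^f$.

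In case (S), the group $R$ is the product of the preimages of $(\C^\times)^m$ and of $\{\pm1\}^f\cap\SO(f,\C)$. These commute and meet in the kernel of the covering. The first has a genuine character with the required differential if and only if $\lambda_i-\lambda_{\sigma(i)}\in\frac12+\Z$ on every arc. The irreducible genuine representations of the second are the simple modules over the even Clifford algebra of $\C^f$. There is one if $f$ is odd, and there are two if $f$ is even and positive. If $f=0$, there is one, on each of two orbits. Since $f\equiv n\bmod2$, the claim follows.
\end{proof}

\begin{df}\label{df:rules}
Let $x$ be a parameter with involution $\sigma$. We define a set $\tau(x)\subset\Pi$ and arrows $x\arr{i}y$ for $i\in\Pi$.

Call $i$ \emph{complex} if $i,i+1$ are not both fixed and do not form an arc. In that case, interchanging $v_i$ and $v_{i+1}$ and keeping the representation of $R$ gives a parameter $s_ix$. Its involution is $s_i\sigma s_i$, where $s_i=(i,i+1)$, and signs move with their fixed points. We put $i\in\tau(x)$ if $\sigma(i)>\sigma(i+1)$ in case (U), and if $\sigma(i)<\sigma(i+1)$ in the other cases. If $i\notin\tau(x)$, we draw $x\arr{i}s_ix$.

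If $i$ is not complex, the following table says when $i\in\tau(x)$.
\begin{center}
\begin{tabular}{lll}
\toprule
&$i$ and $i+1$ are fixed&$\{i,i+1\}$ is an arc\\
\midrule
(U)&when $\epsilon_i=\epsilon_{i+1}$&when $a=b$ and $i\in B_a$\\
(H)&(does not occur)&always\\
(O)&when $\epsilon_i=\epsilon_{i+1}$&never\\
(S)&never&(does not occur)\\
\bottomrule
\end{tabular}
\end{center}
In case (U), we also draw $x\arr{i}y$ if $y$ arises by replacing opposite signs at $i,i+1$ by an arc. In case (O), we also draw $x\arr{i}y$ if $y$ arises by replacing the arc $\{i,i+1\}$ by two equal signs.
\end{df}

\begin{prop}\label{prop:wall}
We have $\tau(V'_x)=\tau(x)$. If $x\arr{i}y$, then $V'_y$ is a composition factor of $\theta_iV'_x$.
\end{prop}
\begin{proof}
We adapt the familiar argument of \cite{LV83}. Let $i\in\Pi$, and let $\pi=\pi_i$ be the $\mathbb P^1$-fibration of $X$ that forgets $F_i$. By the choice of $\lambda'$, the twist of $\mathcal D$ is pulled back along $\pi$, and the line bundle of weight $s_i\lambda'-\lambda'$ is the relative canonical bundle $\Omega_\pi$.

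The coherent family through $V'_x$ takes at $\lambda'+\nu$ the value $\chi(X,\cL_x\otimes\mathcal O(\nu))$, where $\chi$ is the Euler characteristic. The class $[\theta_iV'_x]$ is the sum of its values at $\lambda'$ and $s_i\lambda'$. The direct image $\pi_+\cL_x$ is computed by the relative de Rham complex $\cL_x\to\cL_x\otimes\Omega_\pi$, placed in degrees $-1$ and $0$. Hence
\begin{equation}\label{eq:theta}
[\theta_iV'_x]=2[V'_x]+\chi(X,\pi^*\pi_+\cL_x).
\end{equation}
If $\cL_x=\pi^*\mathcal M$, then $[\pi_+\cL_x]=-2[\mathcal M]$, and $\theta_iV'_x=0$. Conversely, if $\theta_iV'_x=0$, then \eqref{eq:theta} shows that $\cL_x$ is a pull-back, because $\pi^*$ is exact and preserves irreducibility. Thus $i\in\tau(V'_x)$ if and only if $Q_x$ is open in $\pi^{-1}\pi(Q_x)$ and its connection is pulled back from $\pi(Q_x)$.

The $K$-orbits divide the fibre of $\pi$ through $F$ in one of three ways \cite{MO90,RS90}.

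(a) If $i$ is complex, the pieces are a point and an affine line. They belong to $x$ and $s_ix$, and the affine line belongs to the parameter whose set $\tau$ contains $i$. The stabilizers for these two orbits and for $\pi(Q_x)$ have the same Levi factor $R$. So both connections are pulled back from the same connection on $\pi(Q_x)$.

(b) For equal signs in case (U), and for an arc in case (H), the orbit $Q_x$ contains the fibre. Its connection is then a pull-back.

(c) In the remaining cases the pieces are $\C^\times$ and two points. In case (U), the piece $\C^\times$ belongs to the arc and the points belong to the two pairs of opposite signs. In cases (O) and (S), it belongs to the pair of fixed points, and the two points belong to the arc. A connection on $\pi(Q_x)$ pulls back to a nonzero connection on the smaller orbits. By Lemma~\ref{lem:param} there is no such connection in case (S), nor in case (U) unless $a=b$ and $i\in B_a$. If $a=b$ and $i\in B_a$, each smaller orbit maps isomorphically onto $\pi(Q_x)$. Its connection therefore descends, and pulls back to the unique irreducible connection on the open orbit. In case (O), the plane $\langle v_i,v_{i+1}\rangle$ contributes a factor $\rO(2,\C)$ to the Levi factor of the stabilizer of $\pi(F)$. It acts on an irreducible connection by $1$ or $\det$. The pull-backs to the open orbit are thus the parameters with $\epsilon_i=\epsilon_{i+1}$. The direct image of a connection on the smaller orbit is the sum of the two corresponding connections on $\pi(Q_x)$.

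This proves $\tau(V'_x)=\tau(x)$. It also shows that, when $x\arr{i}y$, the map $Q_x\to\pi(Q_x)$ is a finite covering, and the connection of $y$ is pulled back from a summand of the direct image of the connection of $x$. The boundary of $Q_x$ maps to orbits of dimension less than $\dim\pi(Q_x)$. So near $\pi(Q_x)$ the complex $\pi_+\cL_x$ lies in degree zero and is given by that direct image. Hence $V'_y$ has positive multiplicity in \eqref{eq:theta}.
\end{proof}

\begin{df}\label{df:graph}
Let $B$ be an interval and $B^\circ:=\{i\mid i,i+1\in B\}$. A \emph{$B$-graph} is a set whose elements $x$ carry subsets $\tau(x)\subset B^\circ$, together with arrows labelled by $B^\circ$. For $k,k+1\in B^\circ$, put $\tau_k(x):=\tau(x)\cap\{k,k+1\}$.
\begin{enumerate}
\item Two elements are \emph{$k$-neighbours} if they can be named $x,y$ so that $x\arr{\alpha}y$, $\tau_k(x)=\{\beta\}$ and $\tau_k(y)=\{\alpha\}$, where $\{\alpha,\beta\}=\{k,k+1\}$.
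\item A \emph{tableau map} assigns to each $x$ a standard tableau $t(x)$ on $B$ with $\Des t(x)=\tau(x)$, in such a way that every $x$ with $|\tau_k(x)|=1$ has a $k$-neighbour $y$ with $t(y)=d_kt(x)$.
\item The \emph{dual} graph is obtained by replacing each $\tau(x)$ by its complement in $B^\circ$ and reversing all arrows.
\end{enumerate}
\end{df}

A graph and its dual have the same $k$-neighbours. Hence \emph{the transpose of a tableau map is a tableau map for the dual graph}. The set of parameters becomes a $B_c$-graph when we retain only the indices in $B_c^\circ$.

\begin{cor}\label{cor:criterion}
Suppose that $t_c$ is a tableau map for the $B_c$-graph of parameters, for every $c$. Let $J$ be a primitive ideal with infinitesimal character $\lambda$. Then $x\mapsto V_x$ is a bijection from $\{x\mid t_c(x)=T_c(J)\text{ for all }c\}$ onto the set of isomorphism classes of irreducible $(\g,K)$-modules with annihilator $J$.
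\end{cor}
\begin{proof}
Put $u(x):=T_c(\Ann V'_x)$. By Proposition~\ref{prop:wall}, we have $\Des u(x)=\Des t_c(x)$. For any $x$ and $k$ there is $y$ with both $t_c(y)=d_kt_c(x)$ and $u(y)=d_ku(x)$. Indeed, we take $y=x$ if $|\tau_k(x)|\ne1$. Otherwise we take the neighbour in Definition~\ref{df:graph}, and apply Proposition~\ref{prop:wall} and Lemma~\ref{lem:move} to the arrow between $x$ and $y$. Its direction does not matter, since $d_k$ is an involution.

Iterating this and using Fact~\ref{fact:prim}~\eqref{f:gentau}, we get $u=t_c$. The assertion now follows from Fact~\ref{fact:prim}~\eqref{f:trans}.
\end{proof}

\section{Robinson--Schensted correspondences}\label{sec:RS}
In this section, we construct tableau maps for three graphs. Let $A,B$ be disjoint intervals, possibly empty.
\begin{itemize}
\item $\mathcal U_B$ consists of all signed involutions of $B$, with the rules (U) for a block $B=B_a=B_b$.
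\item $\mathcal H_B$ consists of the involutions of $B$ without fixed points, with the rules (H).
\item $\mathcal P_{A,B}$ consists of the involutions of $A\cup B$ all of whose arcs join $A$ to $B$, with the rules (U) for $A=B_a$, $B=B_b$ and $a\ne b$. It is both an $A$-graph and a $B$-graph.
\end{itemize}

We begin with $\mathcal U_B$ and $\mathcal H_B$, and renumber $B$ as $\{1,\dots,m\}$. In this section $W$ has dimension $m$, and $X$ is its flag variety. An element $x$ is an orbit $Q_x\subset X$ of $K=\GL(W_+)\times\GL(W_-)$ (for some dimensions of $W_\pm$) or of $K=\Sp(W)$. By the proof of Proposition~\ref{prop:wall}, we have $i\in\tau(x)$ exactly when $Q_x$ is open in $\pi_i^{-1}\pi_i(Q_x)$. Otherwise $x\arr{i}y$, where $Q_y$ is the open orbit there. We call the fibres of $\pi_i$ \emph{$i$-lines}.

For a nilpotent endomorphism $N$ of $W$, put $X^N:=\{F\mid NF_i\subset F_{i-1}\text{ for all }i\}$. For $F\in X^N$, the Jordan types of $N|_{F_i}$ define a standard tableau. Let $C_T$ be the closure of the set of flags with tableau $T$. By \cite{Spa76,Ste88}, the $C_T$ are the irreducible components of $X^N$, and they have dimension $\dim X-\frac12\dim(\GL(W)\cdot N)$. Moreover, $i\in\Des T$ if and only if $C_T$ is a union of $i$-lines, that is, $NF_{i+1}\subset F_{i-1}$ on $C_T$.

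Let $\mathfrak p$ be the orthogonal complement of $\Lie K$ in $\mathfrak{gl}(W)$ for the trace form, and put
\[
Z:=\{(N,F)\mid N\in\mathfrak p\text{ is nilpotent},\ F\in X^N\}.
\]
The irreducible components of $Z$ are the closures $Z_x$ of the conormal bundles of the $Q_x$, and they have dimension $\dim X$. On the other hand, there are finitely many nilpotent $K$-orbits in $\mathfrak p$, and $\dim(K\cdot N)=\frac12\dim(\GL(W)\cdot N)$ \cite{KR71}. Hence the components are also the closures of the sets $K\cdot(\{N\}\times C_T)$. This gives a bijection
\[
x\longmapsto(D(x),t(x)):=(K\cdot N,\,T).
\]
It is the correspondence studied in \cite{Tra99}, where it is related to the algorithms of \cite{Gar93}. For $\mathcal U_B$, the orbits $K\cdot N$ are classified by the signed diagrams whose signs add up to $\dim W_+-\dim W_-$. For $\mathcal H_B$, they are classified by the Jordan types with all columns of even length \cite[Chapter 9]{CM93}.

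\begin{prop}\label{prop:UH}
The map $t$ is a tableau map for $\mathcal U_B$ and for $\mathcal H_B$. Moreover, the following hold.
\begin{enumerate}
\item The map $(D,t)$ is a bijection from $\mathcal U_B$ onto the pairs of a signed diagram and a standard tableau on $B$ of the same shape. The signs of $x$ and of $D(x)$ have the same sum. Changing all signs of $x$ changes all signs of $D(x)$.
\item The map $t$ is a bijection from $\mathcal H_B$ onto the standard tableaux on $B$ with all columns of even length.
\end{enumerate}
\end{prop}

This is essentially known from \cite{Gar93,Tra99}. We give a direct proof, for which we need a lemma. Fix $k$, and let $\varpi$ be the projection of $X$ that forgets $F_k$ and $F_{k+1}$.

\begin{lem}\label{lem:lines}
Let $T,T'$ be standard tableaux whose shape is the Jordan type of $N$. Suppose that $\Des T\cap\{k,k+1\}=\{k+1\}$ and $\Des T'\cap\{k,k+1\}=\{k\}$. Then $\dim\varpi(C_T)=\dim\varpi(C_{T'})=\dim X^N-1$. If $\varpi(C_T)=\varpi(C_{T'})$, then $T'=d_kT$.
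\end{lem}
\begin{proof}
At a general point of $C_T$ or $C_{T'}$, the matrix of $N$ on $F_{k+2}/F_{k-1}$ has exactly one nonzero entry just above the diagonal. So it has Jordan type $(2,1)$. The fibre of $\varpi|_{X^N}$ is then the union of a $k$-line and a $(k+1)$-line, which meet in a point. This gives the dimensions.

Over the general points of $\varpi(C_T)$, the two lines sweep out two components of $X^N$, one with each of the two descent patterns. The same holds for $T'$. Thus the condition $\varpi(C_T)=\varpi(C_{T'})$ defines a bijection between the tableaux with the first pattern and those with the second. Like $d_k$, it moves no entry other than $k,k+1,k+2$.

Fix the other entries. If the three remaining boxes have at most three standard fillings, each pattern occurs at most once, and the bijection is $d_k$. Otherwise the boxes lie in distinct columns and in distinct rows $r_1<r_2<r_3$. Describe a filling by the rows of $k,k+1,k+2$. Then $d_k$ acts on the two fillings with the first pattern by
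\[
(r_2,r_1,r_3)\mapsto(r_2,r_3,r_1),\qquad(r_3,r_1,r_2)\mapsto(r_1,r_3,r_2).
\]
The common point of the two lines shares $F_k$ with the $(k+1)$-line in $C_T$, and shares $F_{k+1}$ with the $k$-line in $C_{T'}$. Its tableau therefore has $k$ in the same box as $T$, and $k+2$ in the same box as $T'$. This rules out matching $(r_2,r_1,r_3)$ with $(r_1,r_3,r_2)$. So the bijection is $d_k$ in this case too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:UH}]
Assertions (1) and (2) follow from the construction, since changing all signs amounts to interchanging $W_+$ and $W_-$.

We have $i\in\tau(x)$ if and only if the $i$-lines are tangent to $Q_x$. This means that $NF_{i+1}\subset F_{i-1}$ on $Z_x$. Hence $\tau(x)=\Des t(x)$.

Let $\{\alpha,\beta\}=\{k,k+1\}$ and $\tau_k(x)=\{\beta\}$. We show that $x$ has a $k$-neighbour. Let $x\arr{\alpha}z$. If $\beta\notin\tau(z)$, then $z$ is one. So assume $\beta\in\tau(z)$. Let $Y$ be the fibre of $\varpi$ through the base flag $F\in Q_x$. It is the flag variety of $F_{k+2}/F_{k-1}$. The closure of $Q_z$ is a union of $\alpha$-lines and also of $\beta$-lines, so it contains $Y$. As $\dim Q_x=\dim Q_z-1$, the set $Q_x\cap Y$ has dimension two. Its image $C$ in the projective plane $\pi_\beta(Y)$ is a curve.

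Some $j\in\{k,k+1,k+2\}$ is not joined by an arc to either of the other two indices. Hence $R$ contains a one-parameter subgroup which acts on $F_{k+2}/F_{k-1}$ by scaling $v_j$ alone. An irreducible plane curve stable under such a group is a line. Thus every component of $\overline C$ is a line, and so is the isomorphic image of a unique $\alpha$-line in $Y$. Let $Q_y$ be the orbit meeting one of these $\alpha$-lines in a dense subset. Then $\alpha\in\tau(y)$ and $\pi_\beta(Q_y)=\pi_\beta(Q_x)$. The stabilizer of $\varpi(F)$ permutes these finitely many $\alpha$-lines and is transitive on $Q_y\cap Y$. Hence $Q_y\cap Y$ lies in their union and meets each $\beta$-line in a finite set. It follows that $\beta\notin\tau(y)$ and $y\arr{\beta}x$. So $y$ is a $k$-neighbour of $x$.

Finally, let $x,y$ be any $k$-neighbours, with $x\arr{\alpha}y$. A covector conormal to $Q_y$ comes from one conormal to $\pi_\alpha(Q_y)=\pi_\alpha(Q_x)$. So it is conormal to $Q_x$ at a point of the same $\alpha$-line. Therefore the proper map $\phi(N,F):=(N,\varpi(F))$ satisfies $\phi(Z_y)\subset\phi(Z_x)$. Both sets are closed and irreducible, and have dimension $\dim X-1$ by Lemma~\ref{lem:lines}. So they coincide. This gives $D(x)=D(y)$ and $\varpi(C_{t(x)})=\varpi(C_{t(y)})$. By Lemma~\ref{lem:lines}, we obtain $t(y)=d_kt(x)$.
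\end{proof}

We turn to $\sigma\in\mathcal P_{A,B}$. In the word $(\sigma(i))_{i\in A}$, rewrite the fixed points in decreasing order, in the positions that they occupy. Call the result $w_A$, and let $t_A(\sigma)$ be its recording tableau, with entries in $A$. Define $w_B$ and $t_B(\sigma)$ in the same way. Let $A'\subset A$ and $B'\subset B$ be the sets of points moved by $\sigma$. Let $\gamma(\sigma)$ be the Robinson--Schensted shape of the bijection $\sigma\colon A'\to B'$.

\begin{prop}\label{prop:P}
The maps $t_A$ and $t_B$ are tableau maps. The map $(t_A,t_B,\gamma)$ is a bijection from $\mathcal P_{A,B}$ onto the triples $(T,T',\gamma)$, where $T,T'$ are standard tableaux on $A,B$ and $\gamma$ is a partition obtained from each of their shapes by removing a vertical strip. The number of arcs of $\sigma$ is $|\gamma(\sigma)|$.
\end{prop}
\begin{proof}
We may assume that $A$ lies to the left of $B$. The fixed points are then the smallest letters of $w_A$ and the largest letters of $w_B$. Hence the descents of these words form the set $\tau(\sigma)$.

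Suppose $|\tau_k(\sigma)|=1$. The Knuth transformation in positions $k,k+1,k+2$ interchanges the letters in two adjacent positions $i,i+1$, and the third letter lies between them in value. No letter lies in value between those at two adjacent fixed points, so $i$ is complex. The new word is order-isomorphic to the word of $s_i\sigma s_i$, and it has the other descent pattern. Thus $s_i\sigma s_i$ is a $k$-neighbour of $\sigma$, and its tableau is obtained by applying $d_k$.

The bijection is that of \cite{FN}, stated there for $|A|=|B|$, and we recall the reason. Let $(P,Q)$ be the Robinson--Schensted pair of $\sigma\colon A'\to B'$. Let $C_A,C_B$ be the one-column tableaux with entries $A\setminus A'$ and $B\setminus B'$. The recording tableau of a word is the insertion tableau of its inverse. The inverse of $w_A$ lists $A\setminus A'$ in decreasing order, followed by $(\sigma(j))_{j\in B'}$. The inverse of $w_B$ lists $(\sigma(i))_{i\in A'}$, followed by $B\setminus B'$ in decreasing order. In the plactic monoid we therefore have
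\[
t_A(\sigma)=C_A\cdot Q,\qquad t_B(\sigma)=P\cdot C_B .
\]
By the Pieri rule \cite[Sections 1.1 and 5.1]{Ful97}, a tableau of shape $\mu$ is a product, in a given order, of a column and a tableau of shape $\gamma$ if and only if $\mu/\gamma$ is a vertical strip. The factors are then unique. So each triple determines a unique pair $(P,Q)$, and hence a unique $\sigma$.
\end{proof}

\section{Classification of modules with a given annihilator}\label{sec:class}
Let $J$ be any primitive ideal of $U(\g)$. Let $\lambda$ be its infinitesimal character, with $\sum_i\lambda_i=0$, and put $T_c:=T_c(J)$. We first treat $\su(p,q)$.

\begin{thm}\label{thm:su}
Let $\g_0=\su(p,q)$ with $p,q\ge1$, and let $a,b\in\C/\Z$. If \eqref{eq:balance} fails, then $\Irr(J)$ has no member of type $(a,b)$. If it holds, the members of type $(a,b)$ correspond bijectively to the following data.
\begin{enumerate}
\item For $a=b$: the signed diagrams $D$ of shape $\mu^a$ whose signs add up to $p-q$.
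\item For $a\ne b$ and $|\mu^a|-|\mu^b|=p-q$: the partitions $\gamma$ such that $\mu^a/\gamma$ and $\mu^b/\gamma$ are vertical strips. For $a\ne b$ and $|\mu^a|-|\mu^b|\ne p-q$ there are none.
\end{enumerate}
The module attached to $D$ or $\gamma$ is $V_x$, where $x$ has the following restrictions, described through Propositions~\ref{prop:UH} and~\ref{prop:P}. Here $c\notin\{a,b\}$ and $c':=a+b-c$.
\begin{itemize}
\item On $B_a\cup B_b$, it corresponds to $(D,T_a)$ or to $(T_a,T_b,\gamma)$.
\item On $B_c\cup B_{c'}$ with $c\ne c'$, it corresponds to $(T_c,T_{c'},\mu^c)$.
\item On $B_c$ with $c=c'$, it is the element of $\mathcal H_{B_c}$ with tableau $\tp{T_c}$.
\end{itemize}
\end{thm}

\begin{rem}
\begin{enumerate}
\item If $\mu$ has $m_k$ rows of length $k$, then $\sd(\mu;r)$ is the coefficient of $z^r$ in $\prod_{k\text{ even}}(m_k+1)\prod_{k\text{ odd}}(z^{m_k}+z^{m_k-2}+\dots+z^{-m_k})$.
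\item The set $\Irr(J)$ is infinite if and only if $p=q$ and there is $s\in\C/\Z$ such that $\mu^c=\mu^{s-c}$ for all $c$, with all rows of $\mu^c$ even when $2c=s$. Indeed, a parameter has an arc or two opposite signs, so $a+b$ takes finitely many values. Hence all but finitely many of the types that occur have $\mu^a=\mu^b=\emptyset$.
\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:su}]
By Lemma~\ref{lem:param}, a parameter is given by its restrictions to the sets $B_c\cup B_{a+b-c}$. These can be chosen independently. The rules of Definition~\ref{df:rules} for $i\in B_c^\circ$ involve only the restriction to $B_c\cup B_{a+b-c}$. So tableau maps for the restrictions are tableau maps for the parameters.

On $B_a\cup B_b$ we obtain the elements of $\mathcal U_{B_a}$ if $a=b$, and of $\mathcal P_{B_a,B_b}$ if $a\ne b$, subject to $\sum\epsilon_i=p-q$. This sum is constant along arrows. In the second case it equals $|\mu^a|-|\mu^b|$.

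Let $c\notin\{a,b\}$. If $c\ne c'$, we obtain the elements of $\mathcal P_{B_c,B_{c'}}$ without fixed points. By Proposition~\ref{prop:P}, exactly one of them has tableaux $T_c,T_{c'}$ if $\mu^c=\mu^{c'}$, and none otherwise.

If $c=c'$, we obtain the involutions of $B_c$ without fixed points. Here $i\in\tau(x)$ if and only if $\sigma(i)>\sigma(i+1)$ and $\sigma(i)\ne i+1$. This graph is the dual of $\mathcal H_{B_c}$, so the transpose of $t$ is a tableau map for it. By Proposition~\ref{prop:UH}, exactly one element has tableau $T_c$ if all rows of $\mu^c$ are even, and none otherwise.

The theorem now follows from Corollary~\ref{cor:criterion} and the bijections of Propositions~\ref{prop:UH} and~\ref{prop:P} on $B_a\cup B_b$.
\end{proof}

\begin{thm}\label{thm:H}
Let $\g_0=\fsl(n/2,\Ha)$. If some $\mu^c$ has a column of odd length, then $\Irr(J)=\emptyset$. Otherwise $\Irr(J)=\{V_x\}$, where $x$ restricts on each block to the element of $\mathcal H_{B_c}$ with tableau $T_c$.
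\end{thm}
\begin{proof}
The set of parameters is $\prod_c\mathcal H_{B_c}$ by Lemma~\ref{lem:param}. Apply Corollary~\ref{cor:criterion} and Proposition~\ref{prop:UH}.
\end{proof}

It remains to treat $\fsl(n,\R)$. For a parameter $x$ in case (O), let $x_c\in\mathcal U_{B_c}$ be its restriction to $B_c$, with the sign at the $r$-th fixed point of $B_c$ multiplied by $(-1)^r$ for every $r$.

\begin{thm}\label{thm:R}
Let $\g_0=\fsl(n,\R)$ with $n\ge3$.
\begin{enumerate}
\item\label{ind:linear} For each family $D=(D_c)_c$ of signed diagrams of shapes $\tp{\mu^c}$, let $x$ be the parameter in case {\rm(O)} such that $x_c$ corresponds to $(D_c,\tp{T_c})$. Let $V(D)$ be the restriction of $V_x$ to $\g$, and let $-D$ be $D$ with all signs changed. If $D\ne-D$, then $V(D)\cong V(-D)$ is irreducible. If $D=-D$, then $V(D)$ is the sum of two inequivalent irreducible modules. There are no other coincidences, and these modules are exactly the members of $\Irr(J)$ that are not genuine.
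\item\label{ind:genuine} Consider the families of partitions $(\gamma^c)$, indexed by $c\in\C/\frac12\Z$, such that $\mu^c/\gamma^c$ and $\mu^{c+1/2}/\gamma^c$ are horizontal strips. To such a family attach the involution whose restriction to $B_c\cup B_{c+1/2}$ corresponds to $(\tp{T_c},\tp{T_{c+1/2}},\tp{\gamma^c})$ under Proposition~\ref{prop:P}. The modules $V_x$, where $x$ runs over the $\gcd(2,n)$ parameters in case {\rm(S)} over each of these involutions, are pairwise inequivalent. They are exactly the genuine members of $\Irr(J)$.
\end{enumerate}
In particular, the numbers of these modules are those in Table~\ref{table:main}.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:R}~\eqref{ind:linear}]
Compare the rules (O) for $x$ with the rules (U) for $x_c$. Adjacent fixed points have equal signs in $x$ exactly when they have opposite signs in $x_c$. A complex arrow preserves the order of the fixed points. Replacing an arc $\{i,i+1\}$ by two fixed points preserves the parity of $r$ at all other fixed points. Hence the graph of restrictions to $B_c$ is the dual of $\mathcal U_{B_c}$, and $x\mapsto\tp{t(x_c)}$ is a tableau map. By Corollary~\ref{cor:criterion} and Proposition~\ref{prop:UH}, the families $D$ parametrize the irreducible $(\g,\rO(n,\C))$-modules with annihilator $J$.

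Tensoring with the character $\det$ of $\rO(n,\C)$ changes all signs of $x$, so it replaces $D$ by $-D$. The group $\rO(n,\C)$ acts on $\g$ by inner automorphisms. So every irreducible $\g$-summand of an irreducible $(\g,\rO(n,\C))$-module has the same annihilator as the whole module. Clifford theory for the subgroup $\SO(n,\C)$ of index two now gives the classification.

The diagram $\tp{\mu}$ has $\mu_i-\mu_{i+1}$ rows of length $i$. So there are $\prod_i(\mu_i-\mu_{i+1}+1)=h(\mu,\mu)$ signed diagrams of this shape. Exactly one of them is invariant under the change of signs if all $\mu_i$ are even, and none otherwise. The number of modules is therefore $\frac12(\prod_ch(\mu^c,\mu^c)-\delta)+2\delta$.
\end{proof}

\section{Genuine representations of $\widetilde{\SL}(n,\R)$}\label{sec:genuine}
Let $\g_0=\fsl(n,\R)$ with $n\ge3$. In this section, we complete the proof of Theorem~\ref{thm:R} and decide which ideals and orbits admit genuine modules.

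\begin{proof}[Proof of Theorem~\ref{thm:R}~\eqref{ind:genuine}]
Let $\sigma$ be the involution of a parameter $x$ in case (S). By Lemma~\ref{lem:param}, it is an arbitrary family of elements $\sigma_c\in\mathcal P_{B_c,B_{c+1/2}}$, one for each $c\in\C/\frac12\Z$. By Definition~\ref{df:rules}, we have $i\notin\tau(x)$ exactly when $i,i+1$ are both fixed or $\sigma(i)>\sigma(i+1)$. So the sets $\tau$ and the arrows project to those of the dual of $\mathcal P_{B_c,B_{c+1/2}}$.

All arrows of that graph are complex. For complex $i$, the map $x\mapsto s_ix$ is a bijection between the parameters over $\sigma$ and those over $s_i\sigma s_i$. Thus every $k$-neighbour of $\sigma_c$ lifts to a $k$-neighbour of $x$. It follows that $x\mapsto\tp{t_{B_c}(\sigma_c)}$ is a tableau map, and likewise for $B_{c+1/2}$.

Now apply Corollary~\ref{cor:criterion} and Proposition~\ref{prop:P}. Transposition turns vertical strips into horizontal strips, and the count follows from \eqref{eq:h}.
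\end{proof}

\begin{cor}\label{cor:orbits}
\begin{enumerate}
\item The set $\Irr(J)$ has a genuine member if and only if, for all $c$ and $j$, the lengths of the $j$-th columns of $\mu^c$ and $\mu^{c+1/2}$ differ by at most one.
\item The closure of the nilpotent orbit of Jordan type $\mu$ is the associated variety of the annihilator of an irreducible genuine module if and only if no odd part of $\mu$ is repeated.
\end{enumerate}
\end{cor}
\begin{proof}
Removing a horizontal strip shortens each column by at most one, so the condition in (1) is necessary. If it holds, we can take $\gamma^c=\mu^c\cap\mu^{c+1/2}$.

Suppose that $\mu$ occurs in (2). By (1) and Fact~\ref{fact:prim}~\eqref{f:orbit}, its columns, with some empty ones added, can be arranged in pairs whose lengths differ by at most one. If a part $k$ is repeated, the first $k$ columns exceed all others by at least two. They are then paired among themselves, so $k$ is even.

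Conversely, suppose that no odd part is repeated. Let $\mu',\mu''$ consist of the odd-numbered and the even-numbered columns of $\mu$. Choose a regular $\lambda$ with blocks $B_c,B_{c+1/2}$ of sizes $|\mu'|,|\mu''|$. Any $J$ with $\mu^c=\mu'$ and $\mu^{c+1/2}=\mu''$ satisfies (1).
\end{proof}

\begin{rem}
For the maximal ideal with infinitesimal character $\rho/2$, the two shapes are single columns of lengths $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. We obtain one genuine module for odd $n$ and four for even $n$. Compare \cite{Tsa19}.
\end{rem}

\section{Completely prime ideals and the minimal orbit}\label{sec:min}
We finally return to the two settings of \cite{Tam21}. By M{\oe}glin's theorem \cite{Moe87}, a completely prime primitive ideal $J$ is the annihilator of a module $M$ induced from a character $\xi$ of a standard parabolic subalgebra. Let $n_1,\dots,n_r$ be the sizes of the factors of its Levi subalgebra. Let $c_j\in\C/\Z$ be the class of the coordinates of $\xi+\rho$ belonging to the $j$-th factor. The following description makes Table~\ref{table:main} explicit for all such $J$.

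\begin{prop}
The column lengths of $\mu^c$ are the numbers $n_j$ with $c_j=c$.
\end{prop}
\begin{proof}
Since $J$ is prime, it is the annihilator of a composition factor of $M$. The highest weight of this factor lies in $\xi+\Z^n$ and is dominant for the Levi subalgebra. So the word defining $T_c(J)$ is a concatenation of decreasing words of lengths $n_j$ $(c_j=c)$. By the Pieri rule, $\tp{\mu^c}$ dominates the partition formed by these $n_j$. Hence the sum $S$ of the squares of all column lengths is at least $\sum_jn_j^2$, with equality only if the assertion holds.

The nilpotent orbit of $J$ has dimension $n^2-S$ by Fact~\ref{fact:prim}~\eqref{f:orbit}. This is twice the Gelfand--Kirillov dimension of $M$ \cite[Satz 10.9]{Jan83}, so it equals $n^2-\sum_jn_j^2$.
\end{proof}

We call $J$ \emph{integral} if it has only one nonempty block.

\begin{cor}\label{cor:min}
Let $n\ge3$. Let $J$ be any primitive ideal whose associated variety is the closure of the minimal nilpotent orbit.
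\begin{enumerate}
\item For $\su(p,q)$, the set $\Irr(J)$ has two elements if $J$ is integral or $\min(p,q)=1$, and is empty otherwise. For $\fsl(n/2,\Ha)$ it is empty.
\item For $\fsl(n,\R)$, exactly two members of $\Irr(J)$ are not genuine. A genuine member exists if and only if $n=3$ and the infinitesimal character is $(u,v,0)$ modulo $\C(1,1,1)$, with $u>v$ in $\frac12+\Z$. It is then unique, and its restriction to $\kk\cong\fsl(2,\C)$ is
\[
\bigoplus_{\substack{z\in\Z\\ v<z<u}}M_z,\qquad\text{where }M_z:=\bigoplus_{k\ge0}S^{2|z|+1+4k}\C^2 .
\]
\end{enumerate}
\end{cor}

\begin{rem}
Tamori's ideal $J_z$ is integral exactly when $z\in\frac n2+\Z$. For $n=3$ it has $(u,v)=(\frac12-z,-\frac12-z)$. Thus the corollary contains \cite[Table 1]{Tam21}. The $\kk$-types for $u-v=1$ are given in \cite[Theorem 5.3 (2)]{Tam21}, where the formula is credited to Kubo and {\O}rsted. We use this case in the proof.
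\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
The minimal orbit has Jordan type $(2,1^{n-2})$. By Fact~\ref{fact:prim}~\eqref{f:orbit}, either $J$ is integral of this shape, or it has two nonempty blocks, of shapes $(1^{n-1})$ and $(1)$.

Each of these shapes has an odd row and occurs for only one class. So \eqref{eq:balance} holds exactly when every nonempty block is $B_a$ or $B_b$. In the integral case $a\ne b$ is impossible, because $n\ne|p-q|$. For $a=b$ we get $\sd((2,1^{n-2});p-q)=2$. In the other case we need $n-2=|p-q|$, that is, $\min(p,q)=1$. This condition determines $(a,b)$, and $h((n-1),(1))=2$. In both cases there is a column of length one. This proves (1).

In both cases $\delta=0$ and $\prod_ch(\mu^c,\mu^c)=4$, which gives two modules that are not genuine. There is a column of length $n-1\ge2$, and the only other column has length one. By Corollary~\ref{cor:orbits}~(1), a genuine module exists exactly when $n=3$ and these columns belong to classes differing by $\frac12$. It is unique because $h((1,1),(1))=1$.

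Consider the coherent family through this module. For $u\ge v$ in $\frac12+\Z$, let $f(u,v)$ be the restriction to $\kk$ of its value at $(u,v,0)$ modulo $\C(1,1,1)$. By Fact~\ref{fact:prim}~\eqref{f:trans}, this value is zero for $u=v$, and is the genuine module just found for $u>v$. Hence $f(z+\frac12,z-\frac12)=M_z$ by \cite[Theorem 5.3 (2)]{Tam21}. Coherence gives, for $u>v$,
\[
\C^3\otimes f(u,v)\cong f(u+1,v)\oplus f(u,v+1)\oplus f(u-1,v-1).
\]
This determines $f$ by induction on $u-v$. As $\C^3\cong S^2\C^2$, the Clebsch--Gordan formula yields $\C^3\otimes M_z\cong M_{z-1}\oplus M_z\oplus M_{z+1}$ for all $z\in\Z$. So $\bigoplus_{v<z<u}M_z$ satisfies the same recursion, with the same values for $u-v=0,1$. It therefore equals $f(u,v)$.
\end{proof}

\end{document}
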